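# Recovering entire functions from their zeros: stability without separation, and the sharp growth of the constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buterin proved that a Paley–Wiener perturbation of $PS_0$ depends on its zeros in a Lipschitz way on every ball of a weighted $\ell^2$ space. Here $P$ is a polynomial of degree $N$ and $S_0$ is a sine-type function with asymptotically separated zeros. We remove the separation hypothesis and replace the sine-type hypothesis by a lower bound along one ray. We show that $N$ zeros can be omitted from the data, as Buterin expected. For every sine-type $S_0$, the best Lipschitz constant on the ball of radius $r$ is $\exp(\gamma r^{2/(2N+3)}+O(\log r))$, with $\gamma$ explicit. We also prove a global inequality, and a two-sided estimate for clustered zeros.

## 1. Known and new results

Fix $b>0$ and an integer $N\ge0$. We write $\zeta=x+iy$, use $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$, and list zeros with multiplicity. Let $PW$ be the space of functions
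$$f(\zeta)=\int_{-b}^b w(t)e^{i\zeta t}\,dt,\qquad w\in L^2(-b,b).$$
Since $\|f\|_2=\sqrt{2\pi}\,\|w\|_{L^2}$, estimates for $f$ and for $w$ are equivalent. An entire function $S_0$ of exponential type is of *sine type* if $|S_0(\zeta)|\asymp e^{b|y|}$ for all large $|y|$.

When the zeros of a function $S$ are listed as $(\lambda_n)_{n\ge1-N}$, we put $\mu_n=|\lambda_n|$ if $\lambda_n\neq0$, and $\mu_n=1$ otherwise.

### Previous results

**Theorem (Buterin [1, Theorem 7]).** *Let $S=PS_0$, where $\deg P=N$ and $S_0$ is of sine type with asymptotically simple and separated zeros. Let $\theta,\tilde\theta\in S+PW$ have zeros $(z_n)_{n\ge1-N}$ and $(\tilde z_n)_{n\ge 1-N}$. If $(\mu_n^N(z_n-\lambda_n))$ and $(\mu_n^N(\tilde z_n-\lambda_n))$ have $\ell^2$ norm at most $r$, then*
$$\|\theta-\tilde\theta\|_2\le C_r\Big(\sum_{n\ge1-N}\mu_n^{2N}|z_n-\tilde z_n|^2\Big)^{1/2}.\tag{1}$$

The proof uses Riesz bases of exponentials. The paper [1] leaves open the case of non-separated zeros and, in its Remark 1, the omission of $N$ zeros. It states no rate for $C_r$. For $N=0$, tracking the constants in its proof gives $\exp O(r\log r)$.

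There are several related results.

- Levin and Ostrovskii [2] characterized the bounded displacements of zeros that preserve sine type.
- Hryniv and Mykytyuk [3] described the zeros of perturbations of $\sin\zeta$ in a range of function spaces.
- Outside the sine-type class, Mokeev [4] proved that the class of Dirac resonances is closed under $\ell^1$ displacements, with continuous dependence.
- Later work applies estimates of type (1), as in [5], or treats particular operators with non-separated spectra, such as those on star graphs [6, 7].

To my knowledge, (1) is the strongest general Lipschitz estimate available.

### New results

Put $\rho=\rho(x)=|x+i|$. Let $\mathcal B_N$ consist of the entire functions $F$ of exponential type at most $b$ with
$$[F]_N:=\sup_{x\in\mathbb R}\rho^{-N}|F(x)|<\infty .$$
Call $F\in\mathcal B_N$ *nondegenerate* if
$$\liminf_{y\to+\infty}y^{-N}e^{-by}|F(iy)|>0 .$$
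Every function in $PS_0+PW$ is nondegenerate, for every sine-type $S_0$. So is every function in $e^{-ib\zeta}+PW$, with $N=0$. Up to an exponential factor, this is the form of the Jost functions in [4], whose zeros lie in no horizontal strip.

**Theorem 1 (global inequality).** *Let $F\in\mathcal B_N$ be nondegenerate and let $G\in F+PW$. Let their zeros $(z_n)$, $(\tilde z_n)$ be indexed by the same set, in any order, and put $\omega_n=1+\max(|z_n|,|\tilde z_n|)$. Then*
$$\|F-G\|_2\le C(N,b)\,\max\big([F]_N,[G]_N\big)\Big(\sum_n\omega_n^{2N}|z_n-\tilde z_n|^2\Big)^{1/2}.$$
*One can take $C(0,b)=28\sqrt b$.*

With $\mathrm B$ denoting Euler's beta function, define
$$p=N+1,\qquad \kappa=\frac{2b}{\pi}\,\mathrm B\Big(1-\frac1{2p},\,1+\frac1p\Big),\qquad E_N(r)=\Big(p+\frac12\Big)(\kappa^{p}r)^{\frac{2}{2p+1}}.$$
In particular, $E_0(r)=(24b^2r^2/\pi^2)^{1/3}$.

**Theorem 2 (no separation, $N$ zeros omitted).** *Let $S\in\mathcal B_N$ be nondegenerate, with zeros $(\lambda_n)_{n\ge1-N}$ in any order. For $u=(u_n)_{n\ge1}$ put $\|u\|^2=\sum_{n\ge1}\mu_n^{2N}|u_n|^2$.*

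*If $\|u\|<\infty$, there is exactly one $\theta_u\in S+PW$ whose zeros are $\lambda_n+u_n$ $(n\ge1)$ together with $N$ further points. For $\|u\|,\|\tilde u\|\le r$,*
$$\|\theta_u-\theta_{\tilde u}\|_2\le A\,(1+r)^N e^{E_N(r)}\,\|u-\tilde u\|,\tag{2}$$
*where $A$ is independent of $r,u,\tilde u$. For $N=0$ one can take $A=\sqrt{8\pi b}\,[S]_0$.*

In particular, (1) holds for all such $S$. The exponent $E_N(r)$ is exact, including its coefficient.

**Theorem 3 (sharpness).** *Let $S=PS_0$, where $P$ has zeros $\lambda_{1-N},\dots,\lambda_0$ and $S_0$ is any sine-type function. Let $C_r$ be the best constant in (1), and let $C_r^*$ be the best Lipschitz constant of $u\mapsto\theta_u$ on $\|u\|\le r$. There are $c,C>0$ such that, for large $r$,*
$$c\,r^{-1}e^{E_N(r)}\le C_r\le C_r^*\le C\,r^Ne^{E_N(r)}.$$

Thus $\log C_r=E_N(r)+O(\log r)$. We do not determine the power of $r$.

When zeros cluster, the $\ell^2$ distance between zero sets may be infinite. For example, take $S=\sin^2(b\zeta/2)$ and $f\in PW$. For large $|n|$, the two zeros of $S+f$ near $t_n=2\pi n/b$ have displacements whose product has modulus $\asymp|f(t_n)|$, and this need not be summable. The last theorem gives a distance suited to all pairs.

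An *$(\ell,D)$-grouping* of $F,G$ is a partition of their zeros into possibly empty blocks $Z_j$ and $\tilde Z_j$ $(j\in\mathbb Z)$, lying in the disc $|\zeta-j\ell|\le D$, with $\#Z_j=\#\tilde Z_j=n_j$. Here $\ell,D>0$. Put
$$s_{j,k}=\sum_{z\in\tilde Z_j}(z-j\ell)^k-\sum_{z\in Z_j}(z-j\ell)^k,\qquad \Delta^2=\sum_j(1+|j|)^{2N}\sum_{k=1}^{n_j}|s_{j,k}|^2 .$$

**Theorem 4 (two-sided estimate).** *Let $S$ be as in Theorem 3, and let $F,G\in S+PW$ satisfy $\|F-S\|_2,\|G-S\|_2\le R$.*

*(a) Every $(\ell,D)$-grouping satisfies $\|F-G\|_2\le C(S,R,\ell,D)\,\Delta$.*

*(b) There are $\ell,D,C$, depending only on $S$ and $R$, such that every such pair has an $(\ell,D)$-grouping with $\Delta\le C\|F-G\|_2$.*

Two tools replace Riesz bases: a Bessel inequality valid for arbitrary zero sets (Lemma 1), and an averaged Jensen formula (Lemma 3).

## 2. Two lemmas

The classical facts about entire functions used below can be found in [8]. The Phragmén–Lindelöf principle and the Cauchy–Schwarz inequality give, for $F\in\mathcal B_N$ and $f\in PW$,
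$$|F(\zeta)|\le[F]_N(1+|\zeta|)^Ne^{b|y|},\qquad |f(\zeta)|\le C_b\|f\|_2\,\frac{e^{b|y|}}{\sqrt{1+|y|}}.\tag{3}$$
Moreover,
$$[F']_N\le\beta[F]_N.\tag{4}$$
Here $\beta=b$ for $N=0$, by Bernstein's inequality. For $N\ge1$ we take $\beta=3^Ne^b$, by (3) and Cauchy's estimate. The zeros of a nonzero $F\in\mathcal B_N$ satisfy $\sum(1+|z_n|)^{-2}<\infty$.

**Lemma 1.** *Let $F\in\mathcal B_N$, $F\not\equiv0$, have zeros $z_1,z_2,\dots$. For $c\in\ell^2$,*
$$\Big\|\rho^{-N}F\sum_n\frac{c_n}{x-z_n}\Big\|_2\le\sqrt{8\pi\beta}\,[F]_N\|c\|_{\ell^2}.$$
*Also $\|\rho^{-N}F/(x-z_n)\|_2\le2\sqrt{\pi\beta}\,[F]_N$ for each $n$.*

*Proof. Step 1.* Put $\eta_n=|\operatorname{Im}z_n|$, $\zeta_n=\operatorname{Re}z_n-i\eta_n$ and $\chi_k(x)=\sum_{n\le k}\eta_n|x-z_n|^{-2}$. The two functions
$$F\prod_{n\le k}\frac{\zeta-\zeta_n}{\zeta-z_n},\qquad F\prod_{n\le k}\frac{\zeta-\bar\zeta_n}{\zeta-z_n}$$
lie in $\mathcal B_N$ and have modulus $|F|$ on $\mathbb R$. At a real point with $F(x)\ne0$, both logarithmic derivatives have real part $\operatorname{Re}(F'/F)$, and their imaginary parts differ by $2\chi_k$. So one imaginary part has modulus at least $\chi_k$. Apply (4) to that function and let $k\to\infty$. With $\chi=\lim\chi_k$, we get
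$$|F|\,\big|\operatorname{Re}(F'/F)+i\chi\big|\le\beta[F]_N\rho^N.\tag{5}$$

Fix a real $x_0$ with $F(x_0)\neq0$. Put $e_n(\zeta)=1/(\zeta_n-\zeta)$ and
$$m(\zeta)=i\beta-\operatorname{Re}\frac{F'(x_0)}{F(x_0)}+\sum_n\big(e_n(\zeta)-\operatorname{Re}e_n(x_0)\big).$$
The series converges locally uniformly off its poles, because $\sum\operatorname{Im}e_n(x_0)=\chi(x_0)<\infty$. By Hadamard's factorization, $m=-\operatorname{Re}(F'/F)+i(\beta+\chi)$ on $\mathbb R$. Hence (5) gives
$$|Fm|\le2\beta[F]_N\rho^N\quad\text{a.e. on }\mathbb R.\tag{6}$$
In the upper half-plane, $\operatorname{Im}e_n>0$ and $\operatorname{Im}m=\beta+\sum\operatorname{Im}e_n$.

*Step 2.* This step is a scalar form of the smoothness estimate for dissipative operators, in the spirit of Kato [9]. Suppose $c_n=0$ for $n>k$. In the upper half-plane define the holomorphic functions
$$V=\frac1m\sum c_ne_n,\qquad \Psi=\sum|c_n|^2e_n-V\sum\bar c_ne_n .$$
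Since $|V|^2m=\bar V\sum c_ne_n$, we have
$$\Psi=\sum_{n\le k}|c_n-V|^2e_n+|V|^2\Big(m-\sum_{n\le k}e_n\Big).$$
Therefore $\operatorname{Im}\Psi\ge\beta|V|^2\geq 0$. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so
$$y\operatorname{Im}\Psi(iy)\ge\frac\beta\pi\int_{\mathbb R}\frac{y^2}{x^2+y^2}|V(x)|^2dx .$$
As $|m|\ge\beta$, the left side tends to $\|c\|_{\ell^2}^2$ when $y\to\infty$. Thus $\|V\|_2^2\le\pi\|c\|_{\ell^2}^2/\beta$. By (6),
$$\Big\|\rho^{-N}F\sum\frac{c_n}{x-\zeta_n}\Big\|_2\le2\sqrt{\pi\beta}\,[F]_N\|c\|_{\ell^2}.$$
Complex conjugation gives the same bound with $\bar\zeta_n$ in place of $\zeta_n$. Each $z_n$ is $\zeta_n$ or $\bar\zeta_n$, which proves the second assertion. Splitting $c$ into the two corresponding parts costs a factor $\sqrt2$ and proves the first for finitely supported $c$. Fatou's lemma extends it to $\ell^2$. ∎

We shall repeatedly use the identity
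$$\frac1{\zeta-s}=\sum_{k=1}^N\frac{s^{k-1}}{\zeta^k}+\frac{s^N}{\zeta^N(\zeta-s)}.\tag{7}$$

**Lemma 2.** *In the setting of Theorem 1, suppose that $d_n:=\omega_n^N|\tilde z_n-z_n|$ is square summable. Then*
$$G=F\prod_n\frac{\zeta-\tilde z_n}{\zeta-z_n},\qquad \sum_n(\tilde z_n^k-z_n^k)=0\quad(1\le k\le N).\tag{8}$$

*Proof.* Denote the product by $\Pi$ and the sums by $M_k$. They converge absolutely, since $\sum d_n/\omega_n<\infty$. Hadamard's factorization gives $G=e^{\alpha_0+\alpha_1\zeta}F\Pi$.

The function $e^{ib\zeta}F(\zeta)/(\zeta+i)^N$ is bounded in the upper half-plane, and its modulus is bounded below at $iy$ for large $y$. By Cauchy's estimate it has no zero in $|\zeta-iy|\le cy$, for some $c>0$. The displacements $\tilde z_n-z_n$ are bounded. Hence, for large $y$,
$$|iy-s|\ge c'(y+\omega_n)\qquad\text{for all } n \text{ and all } s\in[z_n,\tilde z_n].$$
Now $\Pi=\exp\big(-\sum_n\int_{z_n}^{\tilde z_n}\frac{ds}{\zeta-s}\big)$, and $\sum d_n/(y+\omega_n)\to0$. So (7) gives
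$$\frac GF=\exp\Big(\alpha_0+\alpha_1\zeta-\sum_{k=1}^N\frac{M_k}{k\zeta^k}+o(y^{-N})\Big),\qquad\zeta=iy,\ y\to+\infty.\tag{9}$$
On the other hand, $G/F=1+o(y^{-N})$ along this ray, by (3) and nondegeneracy. This forces $\alpha_1=0$ and $e^{\alpha_0}=1$, and then $M_1=\dots=M_N=0$. ∎

## 3. Proof of Theorem 1

We may assume $d:=\|(d_n)\|_{\ell^2}<\infty$, so that (8) holds. We estimate $F-G$ on
$$X=\{x\in\mathbb R:0<|G(x)|\le|F(x)|\}.$$
Since (8) is symmetric, exchanging $F$ and $G$ then covers almost all of the rest of $\mathbb R$.

Put $c_n=\int_{z_n}^{\tilde z_n}(s+i)^Nds$, so that $|c_n|\le d_n$. Given $x$, call the index $n$ *small* if $N\ge1$ and $\omega_n\le\rho/2$. Define
$$\sigma(x)=\sum_n\frac{c_n}{x-z_n},\qquad q(x)=\Big(\sum_n\frac{d_n^2}{|x-z_n|^2}\Big)^{1/2},\qquad\tau(x)=\frac1\rho\sum_{n\text{ small}}d_n .$$
We claim that, on $X$,
$$\rho^N|G/F-1|\le|\sigma|+2^{N+2}q+4\tau.\tag{10}$$

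If $q\ge2^{-N-1}\rho^N$, this follows from $|G/F-1|\le2$. Suppose instead that $q<2^{-N-1}\rho^N$, and put $a_n=|\tilde z_n-z_n|/|x-z_n|$. Then
$$\sum_{n\text{ not small}}a_n^2\le(2/\rho)^{2N}q^2<\tfrac14 .$$
For $s\in[z_n,\tilde z_n]$ we therefore have $|x-s|\ge|x-z_n|/2$ if $n$ is not small. If $n$ is small, then $|x-s|\ge\rho/2$. In particular, $x$ lies on none of these segments.

Use (8), and (7) with $x+i$ and $s+i$ in place of $\zeta$ and $s$. The terms polynomial in $s$ sum to zero, so $G/F=e^W$ with
$$W=-\sum_n\int_{z_n}^{\tilde z_n}\frac{ds}{x-s}=-\frac1{(x+i)^N}\sum_n\int_{z_n}^{\tilde z_n}\frac{(s+i)^N}{x-s}\,ds .$$
The last integral differs from $c_n/(x-z_n)$ by at most $a_nd_n/|x-z_n|$ if $n$ is not small, and by at most $4d_n/\rho$ if $n$ is small. By Cauchy–Schwarz,
$$\rho^N|W|\le|\sigma|+q/2+4\tau.$$
On $X$ we have $\operatorname{Re}W\le0$, so $|e^W-1|\le|W|$. This proves (10).

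Put $\phi=\rho^{-N}|F|/[F]_N\le1$. Lemma 1 gives
$$\|\phi\sigma\|_2\le\sqrt{8\pi\beta}\,d,\qquad\|\phi q\|_2\le2\sqrt{\pi\beta}\,d .$$

It remains to bound $\phi\tau$. Let $n(x)$ be the number of small indices. The corresponding zeros $z_n$ lie in $|\zeta-x|\le3\rho/2$. Jensen's formula on $|\zeta-x|=5\rho$, together with (3), gives
$$n(x)\le\log(1/\phi)+N\log7+5b\rho .$$
Hence $\phi\, n(x)\le B\rho$, where $B=1+2N+5b$.

Let $d^*$ be the nonincreasing rearrangement of $(d_n)$, viewed as a step function on $(0,\infty)$, and put $I(t)=\int_0^td^*$. The function $I$ is nondecreasing and concave, with $I(0)=0$. Thus
$$\phi\tau\le\frac{\phi\, I(n(x))}\rho\le\frac{I(B\rho)}\rho\le\frac{I(B|x|)}{|x|}.$$
Hardy's inequality yields $\|\phi\tau\|_2^2\le8Bd^2$.

Multiplying (10) by $[F]_N\phi$ now gives $\|F-G\|_{L^2(X)}\le C(N,b)[F]_Nd$, and the theorem follows. For $N=0$ we have $\tau=0$, and the total constant is $\sqrt2(\sqrt8+8)\sqrt{\pi b}<28\sqrt b$. ∎

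## 4. Proof of Theorem 2

Put $S_0=S/\prod_{n\le0}(\zeta-\lambda_n)\in\mathcal B_0$. For $\|u\|<\infty$ set
$$z_n=\lambda_n+u_n\quad(n\ge1),\qquad S_u=S_0\prod_{n\ge1}\frac{\zeta-z_n}{\zeta-\lambda_n}.$$
Since $\sum|u_n|/\mu_n<\infty$, this is an entire function whose zeros are exactly the $z_n$, $n\ge1$.

Let $\mathcal N(s)=\sum_{n\ge1}\log^+(s/\mu_n)$, and let $\alpha$ be the first nonzero Taylor coefficient of $S_0$ at $0$. Jensen's formula gives
$$\mathcal N(s)=\frac1{2\pi}\int_0^{2\pi}\log|S_0(se^{it})|\,dt-\log|\alpha|\qquad(s\ge1).\tag{11}$$
By (3), $K:=\sup_{s>0}(\mathcal N(s)-2bs/\pi)$ is finite.

### A sharp growth bound

For $a>0$ define
$$f(a)=\max_{v\ge0}\big\{\log(1+v/a)-v^2/2\big\}.$$
The maximizer $v(a)\in(0,1)$ solves $v(a+v)=1$ and decreases from $1$ to $0$. We have $-af'(a)=v(a)^2$ and $f(\infty)=0$. In particular, $f$ is a convex function of $\log a$. Put
$$\Phi(t)=f(t^p)/p,\qquad g(t)=v(t^p)^2=-t\Phi'(t).$$
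Convexity gives
$$f(t_1^Nt_2)\le N\Phi(t_1)+\Phi(t_2).\tag{12}$$

Let $\nu$ be the probability measure on $(0,\infty)$ with $\nu((t,\infty))=g(t)$. The inverse function of $g$ is $\xi\mapsto((1-\xi)/\sqrt\xi)^{1/p}$, whose integral over $(0,1)$ is $\mathrm B(1-\frac1{2p},1+\frac1p)$. By Fubini's theorem,
$$\Phi(t)=\int\log^+\frac st\,d\nu(s),\qquad \int s\,d\nu(s)=\int_0^\infty\Phi=\int_0^\infty g=\frac{\pi\kappa}{2b}.\tag{13}$$

**Lemma 3.** *If $u$ is finitely supported and $\|u\|\le r$, then $[S_u]_0\le e^{NK}[S_0]_0\,e^{E_N(r)}$.*

*Proof.* Let $L>0$, and let $x\in\mathbb R$ satisfy $S_0(x)\ne0$. Use the definition of $f$ with $v=\mu_n^N|u_n|/L^p$ and $a=\mu_n^N|x-\lambda_n|/L^p$, and then (12):
$$\log\Big(1+\frac{|u_n|}{|x-\lambda_n|}\Big)\le\frac{\mu_n^{2N}|u_n|^2}{2L^{2p}}+N\Phi\Big(\frac{\mu_n}L\Big)+\Phi\Big(\frac{|x-\lambda_n|}L\Big).\tag{14}$$
Jensen's formula centred at $x$ and (3) give, for every $s>0$,
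$$\log|S_0(x)|+\sum_{n\ge1}\log^+\frac{Ls}{|x-\lambda_n|}\le\log[S_0]_0+\frac{2bLs}\pi .$$
Integrate this against $\nu$, and do the same with $\mathcal N(Ls)\le K+2bLs/\pi$. By (13),
$$\log|S_0(x)|+\sum_{n\ge1}\Phi\Big(\frac{|x-\lambda_n|}L\Big)\le\log[S_0]_0+\kappa L,\qquad\sum_{n\ge1}\Phi\Big(\frac{\mu_n}L\Big)\le K+\kappa L .$$
Summing (14), we obtain
$$\log|S_u(x)|\le\log[S_0]_0+NK+\frac{r^2}{2L^{2p}}+p\kappa L .$$
For $L=(r^2/\kappa)^{1/(2p+1)}$ the last two terms add up to $(p+\frac12)\kappa L=E_N(r)$. ∎

### The missing zeros

We use the following consequence of Newton's identities.

> Given $\pi_1,\dots,\pi_N\in\mathbb C$, there is a unique multiset of $N$ numbers with these power sums. If $|\pi_k|\le T^k$ for all $k$, these numbers have modulus at most $2T$.

Indeed, by induction the $k$th elementary symmetric function has modulus at most $T^k$, and this bounds the roots.

Put $M_k(u)=\sum_{n\ge1}(z_n^k-\lambda_n^k)$. For $\|u\|\le r$ and $1\le k\le N$,
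$$\sum_{n\ge1}|z_n^k-\lambda_n^k|\le C(1+r)^{k-1}\sum_{n\ge1}\mu_n^{N-1}|u_n|\le C'(1+r)^k .$$
Define $z_{1-N},\dots,z_0$ by
$$\sum_{n\le0}z_n^k=\sum_{n\le0}\lambda_n^k-M_k(u)\qquad(1\le k\le N),\tag{15}$$
and set
$$Q_u=\prod_{n\le0}(\zeta-z_n),\qquad\theta_u=Q_uS_u .$$
For $N=0$ this means $Q_u=1$. The zeros of $Q_u$ are $O(1+r)$, so
$$|Q_u(z_n)|\le C(1+r)^N\mu_n^N\qquad(n\ge1).\tag{16}$$
By Lemma 2 with $F=S$, any function in $S+PW$ with zeros as prescribed in the theorem must equal $\theta_u$. This proves uniqueness.

### The Lipschitz estimate

Let $u,h$ be finitely supported, with $\|u\|\le r$. A dot denotes the derivative at $u$ in the direction $h$. The coefficients of $Q_u$ are polynomials in the entries of $u$.

By (15), $\theta_u/S$ is a rational function equal to $1+O(\zeta^{-N-1})$ at infinity, and the same holds along $u+th$. Also $S/S_u=O(\zeta^N)$. Hence the rational function
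$$\frac{\dot\theta_u}{S_u}=\dot Q_u-Q_u\sum_{n\ge1}\frac{h_n}{\zeta-z_n}$$
vanishes at infinity, so it equals the sum of its principal parts. That is,
$$\dot\theta_u=-S_u\sum_{n\ge1}\frac{Q_u(z_n)h_n}{\zeta-z_n}.$$
Apply Lemma 1 to $S_u\in\mathcal B_0$, and use Lemma 3 and (16):
$$\|\dot\theta_u\|_2\le\sqrt{8\pi b}\,[S_u]_0\,\big\|(Q_u(z_n)h_n)\big\|_{\ell^2}\le A(1+r)^Ne^{E_N(r)}\|h\| .$$
For $N=0$ this holds with $A=\sqrt{8\pi b}\,[S]_0$. Integrating along a segment proves (2) for finitely supported $u,\tilde u$. Taking $\tilde u=0$ and using the Paley–Wiener theorem gives $\theta_u-S\in PW$.

For general $u$, let $u^{(k)}$ be its truncations. The functions $\theta_{u^{(k)}}-S$ form a Cauchy sequence in $PW$ and converge pointwise to $\theta_u-S$. Thus $\theta_u\in S+PW$, and (2) passes to the limit. ∎

## 5. Proof of Theorem 3

We first record standard properties of sine-type functions in a uniform form.

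**Lemma 4.** *Let $S=PS_0$ with $S_0$ of sine type, and let $R\ge0$. There is $H>0$ such that the following hold uniformly over $F\in S+PW$ with $\|F-S\|_2\le R$.*

1. *For $|y|\ge H$, we have $|F/S-1|\le1/5$ and $|F(\zeta)|\asymp(1+|\zeta|)^Ne^{b|y|}$.*
2. *The number of zeros of $F$ in $t\le x\le t+1$ is bounded, uniformly in $t$.*
3. *For each $\delta>0$ there is $c_\delta>0$ such that $|F(\zeta)|\ge c_\delta(1+|\zeta|)^Ne^{b|y|}$ at distance at least $\delta$ from the zeros of $F$.*

*Proof.* Part 1 follows from (3). The functions $(1+|t|)^{-N}F(\cdot+t)$, $t\in\mathbb R$, are locally uniformly bounded, and their moduli at $iH$ are bounded below. They therefore form a normal family with no identically zero limit. Hurwitz's theorem gives parts 2 and 3 in $|y|\le H$, and part 1 covers the rest of the plane. ∎

The inequalities $C_r\le C_r^*\le Cr^Ne^{E_N(r)}$ follow from Theorem 2. For the lower bound we may take $P$ monic, so that the notation of Section 4 applies.

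**Step 1: two asymptotic formulas.** Apply Lemma 4 to $S_0$. For each $s\ge2$ there is a radius in $[s-1,s]$ whose circle about $0$ stays a fixed distance from the zeros. On that circle $|S_0|\ge ce^{b|y|}$. By (11), the monotonicity of $\mathcal N$ and the finiteness of $K$,
$$\mathcal N(s)=2bs/\pi+O(1)\qquad\text{uniformly for }s>0 .$$
Suppose $\psi(t)=\int\log^+(s/t)\,d\nu_1(s)$ for a signed measure with $\int(1+s)\,d|\nu_1|<\infty$. Then
$$\sum_{n\ge1}\psi(\mu_n/L)=\int\mathcal N(Ls)\,d\nu_1(s)=\frac{2bL}\pi\int_0^\infty\psi+O(1).$$
This applies to $\Phi$, with $\nu_1=\nu$. It also applies to $g$. Indeed,
$$-tg'(t)=J(g(t)),\qquad J(\xi)=\frac{2p\,\xi(1-\xi)}{1+\xi},$$
so we can take $d\nu_1=J'(g)\,d\nu$, and $J'$ is bounded on $[0,1]$. By (13),
$$\sum_{n\ge1}\Phi(\mu_n/L)=\kappa L+O(1),\qquad\sum_{n\ge1}g(\mu_n/L)=\kappa L+O(1).\tag{17}$$

**Step 2: pushing the zeros away from the origin.** For large $L$ put $a_n=(\mu_n/L)^p$ and $v_n=v(a_n)$. Let $u_n=\lambda_nv_n/a_n$ if $\lambda_n\ne0$, and $u_n=v_n/a_n$ if $\lambda_n=0$. Then $\mu_n^N|u_n|=L^pv_n$, so (17) gives
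$$\|u\|^2=L^{2p}(\kappa L+O(1)).\tag{18}$$
Moreover,
$$|S_u(0)|=|\alpha|\prod_{\lambda_n=0}\frac{v_n}{a_n}\prod_{\lambda_n\ne0}\Big(1+\frac{v_n}{a_n}\Big),$$
with both products over $n\ge1$. The first has finitely many factors, each tending to infinity with $L$. Using (17) again,
$$\log|S_u(0)|=\sum_{n\ge1}\Big(f(a_n)+\frac{v_n^2}2\Big)+O(1)=\Big(p+\frac12\Big)\kappa L+O(1).\tag{19}$$

**Step 3: the other $N$ zeros.** We show that $M_k(u)=O(L^{pk})$ for $1\le k\le N$. We have
$$M_k(u)=\sum_{j=1}^k\binom kj\sum_{n\ge1}u_n^j\lambda_n^{k-j},\qquad|u_n^j\lambda_n^{k-j}|\le L^{pj}v_n^j\mu_n^{k-pj}.$$
Unless $(j,k)=(1,N)$, the exponent $k-pj$ is at most $-2$, and the inner sum is $O(L^{pj})$.

If $(j,k)=(1,N)$, Cauchy–Schwarz and (17) bound the inner sum by $O(L^{p+1/2})$. This suffices for $N\ge2$. For $N=1$ the sum is
$$L^2\sum_{\lambda_n\ne0}v_n/\bar\lambda_n+O(L^2).$$
By Lindelöf's theorem for functions of exponential type, the sums $\sum_{0<|\lambda_n|\le t}1/\lambda_n$ are bounded in $t$. Since $v_n\in(0,1)$ is a decreasing function of $|\lambda_n|$, summation by parts gives $O(L^2)$, as required.

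By (15), the zeros of $Q_u$ are $O(L^p)$. Together with (18), this gives a constant $C_1>0$ such that
$$\sum_{n\ge1-N}\mu_n^{2N}|z_n-\lambda_n|^2\le\kappa L^{2p}(L+C_1)\le\kappa(L+C_1)^{2p+1}.$$

**Step 4: conclusion.** Given large $r$, take $L=(r^2/\kappa)^{1/(2p+1)}-C_1$. Then the pair $\theta_u,S$ is admissible in (1), and (19) gives $|S_u(0)|\ge ce^{E_N(r)}$.

Since $Q_u$ is monic, the mean of $\log|Q_u|$ over the unit circle is nonnegative. The mean of $\log|S_u|$ is at least $\log|S_u(0)|$. Hence $\max_{|\zeta|=1}|\theta_u|\ge|S_u(0)|$. By (3),
$$rC_r\ge\|\theta_u-S\|_2\ge c'e^{E_N(r)}-C'.$$
This proves the lower bound. ∎

## 6. Proof of Theorem 4

Take $H$ from Lemma 4. Then $|G/F-1|\le1/2$ for $|y|\ge H$.

**Part (a).** Assume $\Delta<\infty$. Put
$$\delta_j=\Big(\sum_{k\le n_j}|s_{j,k}|^2\Big)^{1/2},\qquad d_j=(1+|j|)^N\delta_j .$$
By Lemma 4 the $n_j$ are bounded. Let $P_j,\tilde P_j$ be the monic polynomials with zeros $Z_j,\tilde Z_j$. By Newton's identities, the coefficients of $\tilde P_j-P_j$ in powers of $\zeta-j\ell$ are $O(\delta_j)$.

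Let $L_j=\log(\tilde P_j/P_j)$ on $|\zeta-j\ell|>D$, with $L_j(\infty)=0$. For $|\zeta-j\ell|\ge2D$,
$$L_j'=\frac{(\tilde P_j-P_j)'P_j-(\tilde P_j-P_j)P_j'}{P_j\tilde P_j}=O\big(\delta_j|\zeta-j\ell|^{-2}\big).$$
So $L_j=O(\delta_j)$ on the circle $\Gamma_j=\{|s-j\ell|=2D\}$.

Let $Y=\max(H,3D)$. For $y\ge Y$, insert (7) into Cauchy's formula $L_j(\zeta)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{L_j(s)}{\zeta-s}ds$. This gives
$$\zeta^NL_j(\zeta)=T_j(\zeta)+\frac{c_j}{\zeta-j\ell}+O\Big(\frac{d_j}{|\zeta-j\ell|^2}\Big).$$
Here $c_j=O(d_j)$, and $T_j$ is a polynomial of degree less than $N$ with coefficients $O(d_j/(1+|j|))$. Summing over $j$,
$$\zeta^N\sum_jL_j=T+U,$$
where $T$ is a polynomial of degree less than $N$ and $U(iy)\to0$ as $y\to+\infty$.

By the Plancherel and Parseval identities,
$$\Big\|\sum_j\frac{c_j}{x+iY-j\ell}\Big\|_2^2=2\pi\int_0^\infty e^{-2Yt}\Big|\sum_jc_je^{-ij\ell t}\Big|^2dt\le C\Delta^2.$$
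By Cauchy–Schwarz, the squared modulus of the summed remainders is at most $C\sum_jd_j^2|x+iY-j\ell|^{-2}$. Hence $\|U(\cdot+iY)\|_2\le C\Delta$.

Hadamard's factorization gives $G/F=\exp(\alpha_0+\alpha_1\zeta+\sum L_j)$ for $y\ge Y$. The argument following (9) shows that $\alpha_1=0$, $e^{\alpha_0}=1$ and $T=0$. Thus $\zeta^{-N}U$ is a continuous logarithm of $G/F$ on $y\ge Y$. It tends to $0$ along the imaginary axis, so it is the principal logarithm.

It follows that $|G-F|\le2|F\zeta^{-N}U|\le C|U|$ on $y=Y$. Therefore
$$\|F-G\|_2\le e^{bY}\|(F-G)(\cdot+iY)\|_2\le C\Delta .$$

**Part (b).** Let $\varepsilon_n$ be the maximum of $|F-G|$ on $[n,n+1]\times[-H,H]$. The sub-mean-value inequality and Plancherel's identity give
$$\sum_n\varepsilon_n^2\le C\|F-G\|_2^2\le4CR^2.\tag{20}$$
By parts 2 and 3 of Lemma 4, there is $c_1=c_1(S,R)>0$ such that every interval $(n,n+1)$ contains a point $x$ with
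$$|F(x+iy)|\ge c_1(1+|x|)^N\qquad(|y|\le H).$$
By (20), there is an integer $\ell=\ell(S,R)$ such that fewer than $\ell$ indices have $\varepsilon_n>c_1/2$. So every interval $(j\ell,(j+1)\ell)$ contains such a point $x_j$ for which also $|F-G|\le c_1/2$ on $\{x_j\}\times[-H,H]$.

Let $\Omega_j=(x_{j-1},x_j)\times(-H,H)$. On $\partial\Omega_j$,
$$|G/F-1|\le\min\big(\tfrac12,\ C(1+|j|)^{-N}|F-G|\big).$$
These rectangles contain all zeros of $F$ and $G$. By Rouché's theorem, each contains equally many zeros of the two functions. They thus define an $(\ell,\ell+H)$-grouping, with $n_j$ bounded by Lemma 4.

The argument principle and integration by parts give
$$s_{j,k}=-\frac k{2\pi i}\oint_{\partial\Omega_j}(\zeta-j\ell)^{k-1}\operatorname{Log}\frac GF\,d\zeta .$$
Hence $(1+|j|)^N|s_{j,k}|\le C\max_{|n-j\ell|\le\ell}\varepsilon_n$ for $k\le n_j$. Squaring, summing and using (20) gives $\Delta\le C\|F-G\|_2$. ∎
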